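# One Lax pair for all the Calogero–Painlevé systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each Painlevé equation has an $n$-particle version with an interaction of Calogero type. Bertola, Cafasso and Rubtsov proved that these systems are isomonodromic by reducing eight different matrix Lax pairs. We give a shorter, self-contained proof based on a single $2n\times2n$ pair, written directly in the particle variables. The square of its Lax matrix is scalar modulo a polynomial of degree at most three. This property reduces the zero curvature equation to $2n$ scalar equations, which are the equations of motion. All six systems and all values of their constants are covered at once.

**Contents.** 1. Introduction. 2. The uniform construction. 3. The data of the six systems. 4. An example: the second system.

## 1 Introduction

In suitable coordinates, a Painlevé equation is Newton's equation for one particle in a time-dependent potential. Manin [Ma] wrote the sixth equation in this way, with an elliptic potential. Levin and Olshanetsky [LO] recognized his Hamiltonian as the one-particle case of Inozemtsev's [In]. Takasaki [T2] extended the correspondence to all six equations and to any number of particles. His Hamiltonians have the form

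$$\mathcal H=\sum_{j=1}^n\Big(\frac{p_j^2}2+U(q_j,t)\Big)+g_4^2\sum_{j\ne k}I(q_j,q_k),\tag{1.1}$$

with the following potentials.

| | $U(q,t)$ | $I(q,\tilde q)$ |
|---|---|---|
| VI | $\sum_{\ell=0}^3g_\ell^2\,\wp(q+\omega_\ell)$ | $\wp(q-\tilde q)+\wp(q+\tilde q)$ |
| V | $-\frac{\alpha}{\sinh^2(q/2)}-\frac{\beta}{\cosh^2(q/2)}+\frac{\gamma e^t}2\cosh q+\frac{\delta e^{2t}}8\cosh2q$ | $\sinh^{-2}\frac{q-\tilde q}2+\sinh^{-2}\frac{q+\tilde q}2$ |
| IV | $-\frac12(\frac q2)^6-2t(\frac q2)^4-2(t^2-\alpha)(\frac q2)^2+\beta(\frac q2)^{-2}$ | $(q-\tilde q)^{-2}+(q+\tilde q)^{-2}$ |
| III | $-\frac\alpha4e^q+\frac\beta4e^{t-q}-\frac\gamma8e^{2q}+\frac\delta8e^{2t-2q}$ | $\sinh^{-2}\frac{q-\tilde q}2$ |
| II | $-\frac12(q^2+\frac t2)^2-\alpha q$ | $(q-\tilde q)^{-2}$ |
| I | $-2q^3-tq$ | $(q-\tilde q)^{-2}$ |

Here $t$ is always the time of Hamilton's equations. Thus Takasaki's independent variable is our $e^t$ in V and III. In VI, the function $\wp$ has periods $1$ and $\tau=2\pi it$, we put $\omega_0=0$, and $\omega_1,\omega_2,\omega_3$ are the half-periods. The phase space is the complement of the hypersurfaces on which $\mathcal H$ has poles for generic constants.

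Takasaki asked whether these systems are isomonodromic. The answer is the main theorem of Bertola, Cafasso and Rubtsov [BCR], for which we give a new proof.

**Theorem 1.1.** *For each system in the list, each $n\ge1$ and all complex values of the constants, there are explicit $2n\times2n$ matrices $A(z;q,p,t)$ and $B(z;q,p,t)$, rational in $z$, with the following property. A curve $(q(t),p(t))$ solves Hamilton's equations if and only if the system*

$$\partial_z\Phi=A\Phi,\qquad\partial_t\Phi=B\Phi$$

*is compatible, that is,*

$$\partial_tA-\partial_zB+[A,B]=0.\tag{1.2}$$

Since $B$ is single-valued in $z$, the monodromy of a joint fundamental solution does not depend on $t$. Our pairs have the usual Painlevé pole structure, and in case VI they are of Schlesinger type (Remark 3.1).

Section 2 constructs the pair and proves its compatibility. Section 3 supplies the scalar data for each line of the list, which completes the proof. Section 4 writes out one case as an illustration.

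### 1.1 Earlier work and the idea of the proof

The proof in [BCR] has three stages. It starts from eight Lax pairs for matrix Painlevé equations, mostly due to Kawakami [K1, K2]. It then applies the Hamiltonian reduction of Kazhdan, Kostant and Sternberg [KKS] to each. Finally, it uses Takasaki's canonical transformations to reach (1.1). Later work follows the same route from matrices to particles [BGS], or lists the matrix pairs type by type and connects them by limits [BS]. For the elliptic system there is also Takasaki's isomonodromic formulation on a torus [T1].

The proof below uses no previously known Lax pair, no reduction and no limit. We prescribe the first block row of a matrix polynomial $L$ and the first block row of $L^2$. These determine $L$. The anticommutator of $L$ with the curvature then shows that most entries of (1.2) follow from the others, so they need not be computed. Degenerate cases, such as the types $D_7$ and $D_8$ of the third equation, need no separate treatment. The only results we quote are textbook identities for $\wp$ and the theta function.

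Several ingredients are borrowed.

- The matrices $P$ and $S$ below are variants of Moser's pair [Mo], and (2.5) is a form of the commutation relation of [KKS].
- For $n=1$, recovering $L$ from its first row and its square is the Jacobi–Mumford construction [Mu]. Building the second matrix from the polynomial part of $L/z$ is also standard, as is placing the unknown at the zero of the upper right entry [JM].
- For one particle, Dereziński, Ishkhanyan and Latosiński [DIL] encode all the types by a cubic and a quartic polynomial. They use scalar second order equations and divide the deformation argument into five subcases.
- The use of the heat equation in the elliptic case follows [T1].

## 2 The uniform construction

A prime on a function of $z$ denotes $\partial_z$. We write $f\equiv h$ if $f-h$ is independent of $z$, and $\{\cdot,\cdot\}$ for the anticommutator. Scalars stand for multiples of the identity matrix.

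The scalar data are a nonzero polynomial $\sigma(z)$, a rational function $V(z)$ and a number $\kappa$, all depending holomorphically on $t$. We require $\sigma V$ to be a polynomial, with

$$\sigma=\epsilon z^3+\sigma_2z^2+\sigma_1z+\sigma_0,\qquad\sigma V=\kappa^2z^4+\eta z^3+\cdots,\qquad\epsilon\in\{0,1\}.$$

Put

$$\lambda=\epsilon(z+\sigma_2),\qquad v=z\lambda+\tfrac12\epsilon\sigma_1,\qquad D=\partial_t+v\partial_z,$$

so that $v'=\lambda+\epsilon z$. We assume that

$$D\sigma=(2\lambda+\epsilon z)\sigma,\tag{2.1}$$

$$(D+\epsilon z)V\equiv2\kappa^2z^2+\eta z,\qquad\dot\kappa=(1-\epsilon)\sigma_2\kappa.\tag{2.2}$$

Only the sixth system needs $\epsilon=1$. For the others, $\epsilon=\lambda=v=0$ and $D=\partial_t$.

The interaction will be the symmetric function

$$\Pi(z,w)=\frac{\sigma(z)+\sigma(w)}{(z-w)^2}-\sigma_2-\epsilon(z+w)=\frac{2\sigma(z)}{(z-w)^2}-\frac{\sigma'(z)}{z-w}+\epsilon z.\tag{2.3}$$

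The second equality is Taylor's formula for $\sigma(w)$ at $z$.

Fix $g\in\mathbb C$. Let $x_j(t),y_j(t)$, $1\le j\le n$, be any holomorphic functions with the $x_j$ distinct and $\sigma(x_j)\ne0$. We shall construct a Lax pair for the equations

$$\dot x_j=v(x_j)+2y_j,\tag{2.4a}$$

$$\dot y_j=\lambda(x_j)y_j+\frac{\sigma'(x_j)}{\sigma(x_j)}y_j^2+\sigma(x_j)\frac{\partial}{\partial x_j}\Big(V(x_j)+\kappa x_j+g^2\sum_{k\ne j}\Pi(x_j,x_k)\Big).\tag{2.4b}$$

**The pair.** Let $X=\operatorname{diag}(x_1,\dots,x_n)$. Define $n\times n$ matrices $\mu,P,S$ by

$$\mu_{jk}=g,\qquad P_{jk}=\frac{g\,\sigma(x_j)}{x_j-x_k},\qquad S_{jk}=g\,\Pi(x_j,x_k)\qquad(j\ne k),$$

$$\mu_{jj}=0,\qquad P_{jj}=y_j,\qquad S_{jj}=-\sum_{k\ne j}S_{jk}.$$

Then

$$[X,P]=\sigma(X)\mu.\tag{2.5}$$

Also $[\mu,S]=0$, because all row and column sums of $S$ vanish.

For an $n\times n$ matrix polynomial $f(z)$, let $f|_X$ be the matrix with entries $f_{jk}(x_j)$. Then $f$ is divisible on the left by $z-X$ exactly when $f|_X=0$. If $E$ is independent of $z$, then $\big(E(z-X)\big)|_X=[X,E]$.

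Put $a=\kappa z^2+a_0$ with $a_0=P-\kappa X^2$, and let $H=\sigma(X)^{-1}\,(a^2)|_X-V(X)$. Define

$$L=\begin{pmatrix}a&z-X\\c&d\end{pmatrix},\qquad c=(z-X)^{-1}\big(\sigma V+\sigma H-a^2\big),\qquad d=-a+\frac{\sigma(z)-\sigma(X)}{z-X}\,\mu.$$

The choice of $H$ makes $c$ a polynomial. Its degree is at most two, since the terms $\kappa^2z^4$ cancel. Thus $L=L_2z^2+L_1z+L_0$. We index the coefficients of $c$ and $d$ in the same way, and note that $d_2=\epsilon\mu-\kappa$. By the definitions and (2.5),

$$\text{the first block row of }L^2\text{ is }(\sigma V+\sigma H,\ \sigma\mu).\tag{2.6}$$

Next put $F=S+X(2\kappa+\epsilon-\epsilon\mu)$ and

$$M=zL_2+L_1+G,\qquad G=\begin{pmatrix}F&0\\Xc_2+\epsilon a_0+(1-\epsilon)\kappa\sigma_1&S\end{pmatrix}.$$

The first block row of $M$ is $(\kappa z+F,\ 1)$. The Lax pair is

$$A=L/\sigma,\qquad B=M-vA.\tag{2.7}$$

By (2.1), the left side of (1.2) equals $\Omega/\sigma$, where $\Omega$ is the matrix polynomial

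$$\Omega=DL-\lambda L-\sigma L_2+[L,M].$$

We denote its $n\times n$ blocks by $\Omega_{11},\Omega_{12},\Omega_{21},\Omega_{22}$, and similarly for other $2n\times2n$ matrices.

**Lemma 2.1.** *The blocks $\Omega_{11}$ and $\Omega_{12}$ are independent of $z$. The block $\Omega_{12}$ vanishes if and only if (2.4a) holds. In that case, the diagonal of $\Omega_{11}$ vanishes if and only if (2.4b) holds.*

**Proof.** We have

$$\Omega_{12}=\big(v-\dot X-\lambda(z-X)\big)+\big(a-(\kappa z+F)(z-X)\big)+\big((z-X)M_{22}-d\big).$$

Up to terms independent of $z$, the three brackets are $\epsilon zX$, $z(\kappa X-F)$ and $z(S-Xd_2)$. These add up to zero by the definition of $F$. Hence

$$\Omega_{12}=\Omega_{12}|_X=v(X)-\dot X+2P-\sigma'(X)\mu-[X,F].$$

By (2.3),

$$F_{jk}=g\Big(\frac{2\sigma(x_j)}{(x_j-x_k)^2}-\frac{\sigma'(x_j)}{x_j-x_k}\Big)\qquad(j\ne k).\tag{2.8}$$

So the off-diagonal entries of $\Omega_{12}$ vanish, and the diagonal ones give (2.4a).

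Similarly,

$$\Omega_{11}=\big(Da-\lambda a-\kappa\sigma\big)+\big((z-X)M_{21}-c\big)+[a_0,F].$$

Since $2zv-z^2\lambda\equiv\epsilon\sigma$, the equation for $\dot\kappa$ in (2.2) gives

$$Da-\lambda a-\kappa\sigma\equiv\dot\kappa z^2-(1-\epsilon)\kappa\sigma-\epsilon za_0\equiv-z\big(\epsilon a_0+(1-\epsilon)\kappa\sigma_1\big).$$

By the definition of $G$, the second bracket cancels this up to a term independent of $z$. So $\Omega_{11}\equiv0$, and we may compute its $j$-th diagonal entry at $z=x_j$.

Assume (2.4a), and evaluate $\sigma,\sigma',\lambda,V'$ at $x_j$ unless another argument is shown. From $a_{jj}=\kappa(z^2-x_j^2)+y_j$ we get

$$(Da)_{jj}(x_j)=\dot y_j-4\kappa x_jy_j.$$

Differentiating $(z-x_j)c_{jj}(z)/\sigma(z)=V(z)+H_{jj}-(a^2)_{jj}(z)/\sigma(z)$ at $z=x_j$ gives

$$c_{jj}(x_j)=\sigma V'-4\kappa x_jy_j+\frac{\sigma'}\sigma\Big(y_j^2+\sum_{k\ne j}P_{jk}P_{kj}\Big).$$

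Therefore

$$(\Omega_{11})_{jj}=\dot y_j-\lambda y_j-\frac{\sigma'}\sigma y_j^2-\sigma(V'+\kappa)+\sum_{k\ne j}\Big(P_{jk}F_{kj}-\big(F_{jk}+\tfrac{\sigma'}\sigma P_{jk}\big)P_{kj}\Big).$$

By (2.8), $F_{jk}+\frac{\sigma'}\sigma P_{jk}=2g\sigma/(x_j-x_k)^2$. The $k$-th summand is thus

$$g^2\sigma(x_j)\Big(\frac{4\sigma(x_k)}{(x_j-x_k)^3}+\frac{\sigma'(x_k)}{(x_j-x_k)^2}\Big)=-g^2\sigma(x_j)\,\partial_{x_j}\Pi(x_k,x_j).$$

Since $\Pi$ is symmetric, this gives (2.4b). ∎

The next lemma controls all the remaining entries of $\Omega$.

**Lemma 2.2.** *The first block row of $\{L,\Omega\}$ is $(\sigma E,\ 0)$, where $E$ is independent of $z$.*

**Proof.** Write $L^2=\sigma(V+K)$. The matrix $K$ commutes with $L$, and its first block row is $(H,\mu)$ by (2.6). The first block row of $LK=KL$ reads

$$(z-X)\,(K_{21},K_{22})=(H,\mu)L-a\,(H,\mu).$$

So the finite poles of $K$ lie among the $x_j$. By definition they also lie among the zeros of $\sigma$, so there are none. The right side has degree at most two. Hence $K=K_1z+K_0$, the first block row of $K_1$ is zero, and

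$$(K_1)_{22}=\mu d_2-\kappa\mu=(\epsilon\mu-2\kappa)\mu.$$

By Leibniz's rule, $\{L,\Omega\}=D(L^2)-2\lambda L^2-\sigma\{L,L_2\}+[L^2,M]$. Using (2.1), we obtain

$$\sigma^{-1}\{L,\Omega\}=(D+\epsilon z)(V+K)-\{L,L_2\}+[K,M].\tag{2.9}$$

We simplify the last two terms.

- We have $\{L,L_2\}=2z^2L_2^2+z\{L_1,L_2\}+\{L_0,L_2\}$. Here $L_2^2$ and $\{L_1,L_2\}$ are the coefficients of $z^4$ and $z^3$ in $L^2$. By (2.6), their first block rows are those of $\kappa^2$ and $\eta+\epsilon K_0$.
- We have $z[K,zL_2+L_1]=[K,L-L_0]=[L_0,K]$. Setting $z=0$ shows that $[L_0,K_0]=0$. Hence $[K,M]=[L_0,K_1]+[K,G]$. The first block row of $[K_1,G]$ vanishes, because $G$ is block lower triangular.

By (2.2), all terms involving $z$ now cancel from the first block row of (2.9). What remains is the first block row of

$$\chi+\dot K_0-\{L_0,L_2\}+[L_0,K_1]+[K_0,G],$$

where $\chi$ is a scalar function of $t$. The first two terms contribute nothing to the upper right block, since $\dot\mu=0$. As $(L_0)_{12}=-X$, the other three contribute

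$$\epsilon X\mu-X(\epsilon\mu-2\kappa)\mu+(\mu S-F\mu)=[\mu,S]=0.\qquad∎$$

**Proposition 2.3.** *The pair (2.7) satisfies (1.2) if and only if (2.4a) and (2.4b) hold.*

**Proof.** If $\Omega=0$, both equations hold by Lemma 2.1. Conversely, assume them. Then $\Omega_{12}=0$, and $\Omega_{11}$ is independent of $z$ with zero diagonal. Lemma 2.2 says that

$$(z-X)\Omega_{22}+\Omega_{11}(z-X)=0,\qquad(z-X)\Omega_{21}+\{a,\Omega_{11}\}=\sigma E.$$

Applying $|_X$ to the first equation gives $[X,\Omega_{11}]=0$. Thus $\Omega_{11}$ is diagonal, hence zero, and then $\Omega_{22}=0$. Applying $|_X$ to the second equation gives $\sigma(X)E=0$. Thus $E=0$ and $\Omega_{21}=0$. ∎

It remains to put (2.4) in Newtonian form. Suppose that functions $x(q,t),\rho(q,t)$ and a constant $\nu\ne0$ satisfy

$$\nu x_q^2=2\sigma(x),\qquad\mathcal Dx=v(x),\qquad\rho_q=-\tfrac\epsilon2x,\qquad\mathcal D\rho=-\tfrac\epsilon4x_q,\tag{2.10}$$

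where $\mathcal D=\partial_t-\rho\,\partial_q$ and $x_q\ne0$. Differentiating the second equation in $q$ gives

$$\mathcal Dx_q=\big(v'(x)+\rho_q\big)x_q.\tag{2.11}$$

Applying $\mathcal D$ to the first equation then gives $D\sigma=(2v'-\epsilon z)\sigma$. So (2.10) implies (2.1).

**Proposition 2.4.** *Under the substitution*

$$x_j=x(q_j,t),\qquad y_j=\tfrac12x_q(q_j,t)\big(p_j+\rho(q_j,t)\big),$$

*the equations (2.4) are equivalent to Hamilton's equations for*

$$\sum_j\Big(\frac{p_j^2}2-\nu V(x_j)-\big(\nu\kappa+\tfrac\epsilon4\big)x_j\Big)-\frac{\nu g^2}2\sum_{j\ne k}\Pi(x_j,x_k).\tag{2.12}$$

**Proof.** Along $q_j(t)$ we have $d/dt=\mathcal D+(\dot q_j+\rho)\partial_q$. Thus $\dot x_j=v(x_j)+(\dot q_j+\rho)x_q$, and (2.4a) means $\dot q_j=p_j$. Assume this, and put $\xi=p_j+\rho$. By (2.10) and (2.11),

$$\dot y_j=\tfrac12\big((v'+\rho_q)x_q+\xi x_{qq}\big)\xi+\tfrac12x_q\big(\dot p_j-\tfrac\epsilon4x_q+\xi\rho_q\big).$$

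At $z=x_j$ we have $v'+2\rho_q=\lambda$ and $\sigma'/\sigma=2x_{qq}/x_q^2$. Hence

$$\dot y_j-\lambda y_j-\frac{\sigma'}\sigma y_j^2=\tfrac12x_q\big(\dot p_j-\tfrac\epsilon4x_q\big).$$

Since $\sigma(x_j)\partial_{x_j}=\frac\nu2x_q\partial_{q_j}$, equation (2.4b) is Hamilton's equation for $\dot p_j$. ∎

## 3 The data of the six systems

By Propositions 2.3 and 2.4, Theorem 1.1 follows once we give, for each line of the list, data such that:

- the conditions (2.2) and (2.10) hold;
- the Hamiltonian (2.12) equals (1.1) up to a function of $t$.

In cases V to I we take $\epsilon=0$ and $\rho$ constant. The conditions then reduce to

$$\nu x_q^2=2\sigma(x),\qquad x_t=\rho x_q,\qquad V_t\equiv2\kappa^2z^2+\eta z,\qquad\dot\kappa=\sigma_2\kappa,$$

and the one-particle potential is $-\nu(V(x)+\kappa x)$. These can be read off from the data displayed below.

### 3.1 Painlevé VI

Let $\theta(q)$ be the odd Jacobi theta function with zeros on $\mathbb Z+\tau\mathbb Z$, and let $e_\ell=\wp(\omega_\ell)$ for $\ell=1,2,3$. We use the following classical facts [WW, Chapters XX–XXI]. The heat equation $\theta_t=\frac12\theta_{qq}$ holds, where $\tau=2\pi it$. The function $\wp+\partial_q^2\log\theta$ depends only on $t$. Finally, for $\{\ell,m,s\}=\{1,2,3\}$,

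$$\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad\wp(q+\omega_\ell)=e_\ell+\frac{(e_\ell-e_m)(e_\ell-e_s)}{\wp(q)-e_\ell},\tag{3.1}$$

$$\wp(q-\tilde q)+\wp(q+\tilde q)=\frac{\wp'(q)^2+\wp'(\tilde q)^2}{2(\wp(q)-\wp(\tilde q))^2}-2\wp(q)-2\wp(\tilde q).\tag{3.2}$$

Take

$$\epsilon=\nu=1,\qquad\rho=\theta_q/\theta,\qquad x=-2\rho_q,\qquad\sigma=\prod_{\ell=1}^3(z-r_\ell),\qquad r_\ell=x(\omega_\ell,t).$$

Then $x-r_\ell=2(\wp-e_\ell)$. Hence $x_q^2=4\wp'^2=2\sigma(x)$ and $x_{qq}=\sigma'(x)$. The heat equation gives $\mathcal D\rho=\frac12\rho_{qq}=-\frac14x_q$. Differentiating this in $q$ gives

$$\mathcal Dx=\tfrac12(x_{qq}-x^2)=\tfrac12\big(\sigma'(x)-x^2\big)=v(x).$$

This proves (2.10), and hence (2.1).

Choose a constant $\kappa$ with $(\kappa+\frac12)^2=-\frac12g_0^2$, and put

$$V=\kappa^2z-\frac12\sum_{\ell=1}^3g_\ell^2f_\ell,\qquad f_\ell=\frac{(r_\ell-r_m)(r_\ell-r_s)}{z-r_\ell}.$$

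Then $\eta=\kappa^2\sigma_2$. Equation (2.1) at $z=r_\ell$ gives $\dot r_\ell=v(r_\ell)$. So $D\log(b-\tilde b)=b+\tilde b+\sigma_2$ for any two distinct $b,\tilde b$ among $z,r_1,r_2,r_3$. Therefore

$$D\log f_\ell=r_1+r_2+r_3+\sigma_2-z=-z.$$

It follows that $(D+z)V=\kappa^2(v+z^2)\equiv2\kappa^2z^2+\eta z$, which proves (2.2).

The one-particle potential in (2.12) is $\frac12g_0^2x+\frac12\sum_{\ell=1}^3 g_\ell^2f_\ell(x)$. Up to functions of $t$, it equals $U$ by (3.1), and $\Pi=I$ by (3.2). We take $g^2=-2g_4^2$.

### 3.2 Painlevé V

Take $x=\cosh q$, $\rho=0$, $\nu=2$, $\sigma=z^2-1$, and

$$V=\kappa^2z^2+\eta z+\frac\alpha{z-1}+\frac\beta{z+1},\qquad\kappa=\sqrt{-\delta/8}\;e^t,\qquad\eta=-\frac\gamma4e^t-\kappa.$$

For $s_\pm=\sinh\frac{q_j\pm q_k}2$ we have $2s_+s_-=x_j-x_k$ and $s_+^2+s_-^2=x_jx_k-1$. Hence $\Pi=2(x_jx_k-1)/(x_j-x_k)^2=I/2$. We take $g^2=-2g_4^2$.

### 3.3 Painlevé IV

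Take $x=q^2/4$, $\rho=0$, $\nu=4$, $\sigma=2z$, and

$$V=\frac{z(z+2t)^2}8-\frac{\alpha+1}2z-\frac\beta{4z},\qquad\kappa=\frac12,\qquad\eta=t.$$

Here $\Pi=2(x_j+x_k)/(x_j-x_k)^2=4I$. We take $g^2=-g_4^2/8$.

### 3.4 Painlevé III

Take $x=e^{q-t}$, $\rho=-1$, $\nu=2$, $\sigma=z^2$, and

$$V=\kappa^2z^2+\eta z-\frac\beta{8z}-\frac\delta{16z^2},\qquad\kappa=\frac{\sqrt\gamma}4e^t,\qquad\eta=\frac\alpha8e^t-\kappa.$$

Here $\Pi=2x_jx_k/(x_j-x_k)^2=I/2$. We take $g^2=-2g_4^2$. Any of the constants may vanish, so the types $D_6$, $D_7$ and $D_8$ are all included.

### 3.5 Painlevé II and I

In both cases take $x=q$, $\rho=0$, $\nu=1$ and $\sigma=\frac12$. Then $\Pi=I$, and we take $g^2=-2g_4^2$. The remaining data are

$$\text{II:}\qquad V=\tfrac12\big(z^2+\tfrac t2\big)^2+\big(\alpha-\tfrac12\big)z,\qquad\kappa=\tfrac12,\qquad\eta=0,$$

$$\text{I:}\qquad V=2z^3+tz,\qquad\kappa=0,\qquad\eta=1.$$

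This completes the proof of Theorem 1.1. ∎

**Remark 3.1.** The finite poles of $A\,dz$ are bounded by the zeros of $\sigma$, and its pole at infinity has order at most $4-\deg\sigma$. From VI to I this gives the usual patterns $(1,1,1,1)$, $(1,1,2)$, $(1,3)$, $(2,2)$, $(4)$, $(4)$. In cases V to I the matrix $B$ has degree at most one in $z$. In case VI the pair has Schlesinger form:

$$A=\sum_{\ell=1}^3\frac{A_\ell}{z-r_\ell},\qquad B\equiv-\sum_{\ell=1}^3\frac{\dot r_\ell A_\ell}{z-r_\ell}.$$

Since $L$ is traceless and $K$ is polynomial, $\operatorname{Tr}A_\ell=0$ and $A_\ell^2=-g_\ell^2/2$. The residue $-L_2$ at infinity has eigenvalues $-\kappa$, $\kappa+g$ and $\kappa-(n-1)g$, with multiplicities $n$, $n-1$ and $1$. For generic constants this is the spectral type used in [K1, BCR].

## 4 An example: the second system

Let $X=\operatorname{diag}(q_j)$, and let $Y=2P$ be Moser's matrix, with $Y_{jj}=p_j$ and $Y_{jk}=g/(q_j-q_k)$. Put $R=Y-X^2-\frac t2$. With the data of Section 3.5, the pair (2.7) is

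$$A=\begin{pmatrix}z^2+R+\frac t2&2(z-X)\\\alpha-\frac12-(z+X)R&-z^2-R-\frac t2\end{pmatrix},\qquad B=\begin{pmatrix}\frac z2+X+S&1\\-\frac12R&-\frac z2+S\end{pmatrix},$$

where $S_{jk}=g/(q_j-q_k)^2$ for $j\ne k$. This is a block form of the Jimbo–Miwa pair [JM]. The first block row of (1.2) is equivalent to

$$\dot X-[S,X]=Y,\qquad\dot Y-[S,Y]=2X^3+tX+\alpha.$$

If $T$ is an invertible solution of $\dot T=-TS$, then $Q=TXT^{-1}$ satisfies $\ddot Q=2Q^3+tQ+\alpha$. We thus recover the matrix Painlevé II equation, which is the starting point for this case in [BCR].
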